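\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\Z{{\mathcal Z}}
\def\Hom{\mathrm{Hom}}
\def\Tor{\mathrm{Tor}}
\def\Ext{\mathrm{Ext}}
\def\Tot{\mathrm{Tot}\,}
\def\res{\mathrm{res}}

\begin{document}

\title{A direct proof of the spectral sequence\\ of a Galois extension of linear categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Herscovich and Solotar on the Hochschild-Mitchell
cohomology of an $H$-Galois extension of $k$-linear categories, which for algebras is due to
\c{S}tefan. The proof uses one explicit complex of $H$-modules, and needs neither injective
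resolutions nor Grothendieck's theorem. The same complex shows that the spectral sequence is
multiplicative, without faithful flatness or a bijective antipode, and gives its decomposition
along conjugacy classes when $H$ is a group algebra.
\end{abstract}

\section{Introduction}

Galois coverings of algebras are in general linear categories with infinitely many objects, and the
cohomology theory suited to them is that of Hochschild and Mitchell \cite{M}. Cibils and Redondo
\cite{CR} related the (co)homology of a covering to that of its base by a spectral sequence.
Herscovich and Solotar \cite[thm.~3.14]{HS} then treated an arbitrary Hopf algebra $H$. Given an
$H$-Galois extension $\C\subset\D$ of $k$-linear categories, flat on both sides, and a
$\D$-bimodule $M$, they obtained a natural spectral sequence
\[ E_2^{p,q}=H^p(H,H^q(\C,M))\Rightarrow H^{p+q}(\D,M). \]
The case of algebras is a theorem of \c{S}tefan \cite{S}.

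The proofs in \cite{S} and \cite{HS} have five steps:
\begin{enumerate}
\item[(a)] an action of $H$ on $H^0(\C,M)$ is built from the inverse of the Galois map;
\item[(b)] injective $\D$-bimodules are shown to remain injective over $\C$, so that the action
extends to all degrees;
\item[(c)] the invariants of $H^0(\C,M)$ are identified with $H^0(\D,M)$;
\item[(d)] $H^0(\C,M)$ is shown to be an acyclic $H$-module when $M$ is injective;
\item[(e)] Grothendieck's theorem on composite functors is applied.
\end{enumerate}
The simplest proof we know of was given for algebras by Zhu \cite[\S\S2.2--2.3]{Z}. It settles (c)
and (d) together by means of an exact left adjoint of $H^0(\C,-)$, and it retains (a), (b) and (e).

There are also other constructions for algebras. Barnes \cite{B} extended to Galois extensions those
given by Guichardet for crossed products. Liu, Ren and Wang \cite{LRW} use a double complex, and
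quote (d) from \cite{S}. Negron \cite{N} obtained multiplicative spectral sequences for smash
products. Recently Liu, Nie, Zhou and Zhu \cite{LNZZ} proved that \c{S}tefan's spectral sequence is
multiplicative when the extension is faithfully flat and the antipode is bijective, using
resolutions over the Ehresmann-Schauenburg bialgebroid.

Our first aim is to prove the theorem without going through (a)--(e). We give the
Hochschild-Mitchell cochains of $\D$ one more variable, which runs over $H$. In the resulting
complex $K$, the action of $H$ is multiplication in that variable. Each term of $K$ is therefore a
coinduced module, and the invariants are the cochains of $\D$. It remains to see that $K$ computes
$H^\bullet(\C,M)$, and this is a comparison of two bar resolutions. The spectral sequence is that of
the double complex $C^\bullet(H,K)$. Flatness on one side is enough.

Our second aim is to read the further properties discussed in \cite{HS} off the same complex. A
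single formula gives a product on $K$. It yields multiplicativity for all the extensions covered by
the theorem, so that the two additional hypotheses of \cite{LNZZ} can be dropped. For $H=kG$, the
decomposition along conjugacy classes already takes place in $K$.

The plan of the proof is the classical one of Cartan and Leray, which is also followed for homology
in \cite{CR}. Indeed, for $H=kG$ our complex is the cochain complex, with lifted coefficients, of
the covering that Cibils and Marcos \cite{CM1} attach to a graded category. Our point is that the
complex makes sense for every $H$, although there is no longer a covering. The bimodule
$\D\otimes H$ with its $H$-action, from which we build it, is the one used in \cite{Z}.
Decompositions of (co)chains along conjugacy classes appear in \cite{L} and \cite{CM2}.

Section 2 fixes notation. The theorem is proved in Section 3, where we also check that the action
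and the spectral sequence are those of \cite{HS}. Section 4 deals with products, and Section 5 with
group algebras.

Throughout, $k$ is a field and $\otimes$ means $\otimes_k$.

\section{Preliminaries}

Let $\D$ be a small $k$-linear category, and write ${}_y\D_x$ for the space of morphisms from $x$ to
$y$. We refer to \cite{M} for modules, bimodules and their tensor products. For families of vector
spaces $U=({}_yU_x)$ and $V=({}_yV_x)$ indexed by pairs of objects, put
\[ {}_y(U\odot V)_x=\bigoplus_z {}_yU_z\otimes{}_zV_x . \]
Thus $\D^{\odot n}$ is spanned by the strings $(a^1,\dots,a^n)$ of composable morphisms, a string of
length $0$ being an object. The bimodule $\D\odot V\odot\D$ is \textbf{free} on $V$, that is,
\[ \Hom_{\D^e}(\D\odot V\odot\D,M)=\prod_{x,y}\Hom_k({}_yV_x,{}_yM_x) \]
for every $\D$-bimodule $M$. In particular it is projective.

\begin{defi}
Let $T$ be a $\D$-bimodule and let $\A\subset\D$ be a linear subcategory with the same objects. The
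\textbf{bar complex} $B(T,\A)$ is the complex of $\D$-bimodules $T\odot\A^{\odot n}\odot\D$,
$n\geq0$, with differential
\[ u[a^1|\dots|a^n]b\mapsto ua^1[a^2|\dots|a^n]b
   +\sum_{i=1}^{n-1}(-1)^iu[\dots|a^ia^{i+1}|\dots]b+(-1)^nu[a^1|\dots|a^{n-1}]a^nb. \]
\end{defi}

This complex is obtained by applying $T\otimes_\A-$ to the usual free resolution
$\A\odot\A^{\odot\bullet}\odot\D$ of $\D$ as a left $\A$-module. Hence
\begin{equation}\label{tor}
H_n(B(T,\A))=\Tor_n^{\A}(T,\D).
\end{equation}

\begin{defi}
For a $\D$-bimodule $M$, the \textbf{Hochschild-Mitchell cohomology} $H^\bullet(\A,M)$ is the
cohomology of
\[ C^\bullet(\A,M)=\Hom_{\D^e}(B(\D,\A),M). \]
This is the usual complex of multilinear functions $\varphi(a^1,\dots,a^n)$ of strings in $\A$.
\end{defi}

Let $H$ be a Hopf algebra with counit $\epsilon$ and coproduct $h\mapsto h_{(1)}\otimes h_{(2)}$. As
in \cite{HS}, a right $H$-module $V$ is regarded as a bimodule with left action given by $\epsilon$.
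Its Hochschild cohomology $H^\bullet(H,V)=\Ext_H^\bullet(k,V)$ is the cohomology of
$C^p(H,V)=\Hom_k(H^{\otimes p},V)$, where
\begin{align*}
\delta F(t^1,\dots,t^{p+1})={}&\epsilon(t^1)F(t^2,\dots,t^{p+1})
   +\sum_{i=1}^p(-1)^iF(\dots,t^it^{i+1},\dots)\\
   &+(-1)^{p+1}F(t^1,\dots,t^p)\cdot t^{p+1}.
\end{align*}

\begin{obs}\label{facts}
Besides \eqref{tor}, the proof of the theorem uses only the following textbook facts
\cite[2.2.6, 2.7.3, 5.6]{W}.
\begin{enumerate}
\item A chain map between projective resolutions which is bijective on $H_0$ is a homotopy
equivalence.
\item A first quadrant double cochain complex $X$, filtered by columns, has a natural spectral
sequence $E_2^{p,q}=H^p_{\rm hor}H^q_{\rm vert}(X)\Rightarrow H^{p+q}(\Tot X)$. If a chain map
$C^\bullet\to X^{0,\bullet}$ makes all the rows $0\to C^q\to X^{0,q}\to X^{1,q}\to\cdots$ exact,
then $C^\bullet\to\Tot X$ is a quasi-isomorphism.
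\end{enumerate}
\end{obs}

\section{The spectral sequence}

We begin with the setting of \cite{HS}.

\begin{defi}
The category $\D$ is an \textbf{$H$-comodule category} if its morphism spaces are right
$H$-comodules, with coaction $\rho(a)=a_{(0)}\otimes a_{(1)}$, in such a way that
$\rho(1_x)=1_x\otimes1$ and $\rho(ab)=a_{(0)}b_{(0)}\otimes a_{(1)}b_{(1)}$. The morphisms $c$ with
$\rho(c)=c\otimes1$ form a subcategory $\C$. The extension $\C\subset\D$ is \textbf{$H$-Galois} if
the following map is bijective:
\[ \beta:\D\otimes_\C\D\to\D\otimes H,\qquad a\otimes_\C b\mapsto ab_{(0)}\otimes b_{(1)}. \]
\end{defi}

We make $\D\otimes H$ a $\D$-bimodule by $a(u\otimes h)b=aub_{(0)}\otimes hb_{(1)}$. The bimodule
$B_n(\D\otimes H,\D)$ is then free on $H\otimes\D^{\odot n}$.

\begin{defi}
For a $\D$-bimodule $M$, let $K=K(M)=\Hom_{\D^e}(B(\D\otimes H,\D),M)$.
\end{defi}

Explicitly, $K^n=\Hom_k(H,C^n(\D,M))$ consists of the multilinear functions $f(h;a^1,\dots,a^n)$,
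and
\begin{equation}\label{d}
\begin{split}
df(h;a^1,\dots,a^{n+1})={}&a^1_{(0)}f(ha^1_{(1)};a^2,\dots,a^{n+1})
  +\sum_{i=1}^n(-1)^if(h;\dots,a^ia^{i+1},\dots)\\
  &+(-1)^{n+1}f(h;a^1,\dots,a^n)\,a^{n+1}.
\end{split}
\end{equation}
In this formula $h$ is multiplied only on the right. So $K$ is a complex of right $H$-modules under
\[ (f\cdot t)(h;a^1,\dots,a^n)=f(th;a^1,\dots,a^n). \]
It is also clear from \eqref{d} that we have chain maps
\[ C^\bullet(\D,M)\xrightarrow{\ j\ }K\xrightarrow{\ \res\ }C^\bullet(\C,M), \]
given by $(j\varphi)(h;-)=\epsilon(h)\varphi$ and $(\res f)(c^1,\dots,c^n)=f(1;c^1,\dots,c^n)$.

From now on we assume that $\C\subset\D$ is $H$-Galois and that
\begin{equation}\label{hyp}
\Tor_n^\C(\D,\D)=0\quad\text{for all }n>0.
\end{equation}
Condition \eqref{hyp} holds if $\D$ is flat over $\C$ on either side.

\begin{lema}\label{res}
The map $\res:K\to C^\bullet(\C,M)$ is a homotopy equivalence of complexes of vector spaces.
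\end{lema}

\begin{proof}
It is obtained by applying $\Hom_{\D^e}(-,M)$ to the chain map
\[ \iota:B(\D,\C)\to B(\D\otimes H,\D),\qquad
   a[c^1|\dots|c^n]b\mapsto(a\otimes1)[c^1|\dots|c^n]b. \]
Both complexes consist of free bimodules. By \eqref{tor} and \eqref{hyp}, the first is a resolution
of $\D\otimes_\C\D$ and the second is a resolution of $\D\otimes H$. On $H_0$, the map $\iota$ sends
$a\otimes_\C b$ to $(a\otimes1)b=ab_{(0)}\otimes b_{(1)}$, so it is the bijection $\beta$. Hence
$\iota$ is a homotopy equivalence.
\end{proof}

In particular $H^q(\C,M)\simeq H^q(K)$ is a right $H$-module.

\begin{teo}\label{main}
Let $\C\subset\D$ be an $H$-Galois extension such that $\D$ is flat as a left or as a right
$\C$-module, or more generally such that \eqref{hyp} holds. For every $\D$-bimodule $M$ there is a
first quadrant spectral sequence, natural in $M$,
\[ E_2^{p,q}=H^p(H,H^q(\C,M))\Rightarrow H^{p+q}(\D,M). \]
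\end{teo}

\begin{proof}
Consider the double complex $X^{p,q}=C^p(H,K^q)$, with total differential $\delta+(-1)^pd$. Since
$C^p(H,-)$ is exact, Lemma \ref{res} shows that its spectral sequence has the required $E_2$ term.

To find the abutment, we check that the rows
\[ 0\to C^q(\D,M)\xrightarrow{\ j\ }X^{0,q}\xrightarrow{\ \delta\ }X^{1,q}
   \xrightarrow{\ \delta\ }\cdots \]
are exact. An element of $X^{p,q}$ is a function $F(t^1,\dots,t^p;h)$ with values in $C^q(\D,M)$.
Clearly $j$ is injective and $\delta j=0$. Suppose that $\delta F=0$. For $p=0$, the equation
$\delta F(h;1)=0$ reads $F(h)=\epsilon(h)F(1)$, so $F$ is in the image of $j$. For $p>0$, the
equation $\delta F(t^1,\dots,t^p,h;1)=0$ reads $F=(-1)^p\delta F'$, where
\[ F'(t^1,\dots,t^{p-1};h)=F(t^1,\dots,t^{p-1},h;1). \]
Therefore $j$ induces an isomorphism $H^\bullet(\D,M)\simeq H^\bullet(\Tot X)$. Finally, $X$, $j$
and $\res$ are natural in $M$.
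\end{proof}

\begin{obs}
The antipode has not been used, so $H$ may be any bialgebra. The argument also applies to homology.
The complex $L=M\otimes_{\D^e}B(\D\otimes H,\D)$ consists of the free left $H$-modules
$H\otimes C_n(\D,M)$. We have $k\otimes_HL=C_\bullet(\D,M)$, and $\iota$ induces a homotopy
equivalence $C_\bullet(\C,M)\to L$. If $P$ is a projective resolution of the right $H$-module $k$,
the double complex $P\otimes_HL$ therefore gives a spectral sequence
$\Tor_p^H(k,H_q(\C,M))\Rightarrow H_{p+q}(\D,M)$.
\end{obs}

We end the section by comparing our construction with that of \cite{HS}. Injective resolutions and
$\beta^{-1}$ appear here only because the definitions in \cite{HS} involve them. There, $H$ acts on
an element $m=(m_x)_x$ of $H^0(\C,M)$ by
\begin{equation}\label{mu}
(m\cdot h)_x=\sum_iu_i\,m_{y_i}v_i,\qquad\text{where }\
\beta\Big(\sum_iu_i\otimes_\C v_i\Big)=1_x\otimes h,\quad v_i\in{}_{y_i}\D_x .
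\end{equation}
Let $M\to I^\bullet$ be an injective resolution of $\D$-bimodules and put $Y=H^0(\C,I^\bullet)$. The
action in degree $q$ is the one on the derived functor $H^q(Y)\simeq H^q(\C,M)$. The spectral
sequence is Grothendieck's, that is, the one of the double complex of invariants $J^H$, where
$Y\to J$ is a Cartan-Eilenberg resolution over $H$.

\begin{prop}\label{same}
The action on $H^q(\C,M)$ in Theorem \ref{main} is the one just described, and the two spectral
sequences are isomorphic from $E_2$ on.
\end{prop}

\begin{proof}
Let $f\in K^0$ be a cocycle and let $m=\res f=f(1)$. By \eqref{d} we have
$m_yv=v_{(0)}f(v_{(1)})_x$ for $v\in{}_y\D_x$. Hence the sum in \eqref{mu} equals
\[ \sum_iu_i(v_i)_{(0)}f((v_i)_{(1)})_x=f(h)_x=\res(f\cdot h)_x , \]
and the actions agree in degree $0$.

The functors $K^n(-)$ are exact. For $I$ injective, $K(I)$ has no cohomology in positive degrees,
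because $B(\D\otimes H,\D)$ is a resolution. So we have $H$-linear quasi-isomorphisms
\begin{equation}\label{zigzag}
K(M)\longrightarrow\Tot K(I^\bullet)\longleftarrow Y.
\end{equation}
The map $\res$ sends this diagram to $C^\bullet(\C,M)\to\Tot C^\bullet(\C,I^\bullet)\leftarrow Y$,
which defines the identification $H^q(\C,M)\simeq H^q(Y)$. Thus the actions agree in every degree.

By \eqref{zigzag}, the double complexes $X$ and $C^\bullet(H,Y)$ have isomorphic spectral sequences
from $E_1$ on. Now consider $C^\bullet(H,Y)\to C^\bullet(H,J)\leftarrow J^H$, and filter the middle
term by the sum of the Hochschild degree and the resolution degree. On $E_1$ these maps become
\[ C^\bullet(H,H^q(Y))\to\Tot C^\bullet(H,J_q)\leftarrow J_q^H, \]
where $J_q$ is the injective resolution of $H^q(Y)$ provided by $J$. These are the usual
quasi-isomorphisms between complexes computing $\Ext_H^\bullet(k,H^q(Y))$, so we get isomorphisms on
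$E_2$. The abutments correspond as well, since taking invariants in \eqref{zigzag} gives the usual
identification of $H^\bullet(\D,M)$ with the cohomology of $H^0(\D,I^\bullet)$.
\end{proof}

\section{Multiplicative structure of the spectral sequence}

We keep the hypotheses of Theorem \ref{main} and denote its spectral sequence by $E(M)$. Let $M$ and
$N$ be $\D$-bimodules. The cup product of Hochschild-Mitchell cochains of $\D$ or of $\C$ is
$(\varphi\smile\psi)(\mathbf a,\mathbf b)=\varphi(\mathbf a)\otimes_\D\psi(\mathbf b)$, where
$\mathbf a$ and $\mathbf b$ are strings. For $\mathbf a=(a^1,\dots,a^m)$ we write
\[ \mathbf a_{(0)}\otimes\mathbf a_{(1)}
   =(a^1_{(0)},\dots,a^m_{(0)})\otimes a^1_{(1)}\cdots a^m_{(1)}. \]

\begin{defi}
The \textbf{product} of $f\in K^m(M)$ and $g\in K^n(N)$ is the element of $K^{m+n}(M\otimes_\D N)$
given by
\[ (f\smile g)(h;\mathbf a,\mathbf b)
   =f(h_{(1)};\mathbf a_{(0)})\otimes_\D g(h_{(2)}\mathbf a_{(1)};\mathbf b). \]
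\end{defi}

\begin{lema}\label{cup}
This product is associative, has unit $j(1)\in K^0(\D)$, and is preserved by $j$ and by $\res$.
Moreover,
\[ (f\smile g)\cdot t=(f\cdot t_{(1)})\smile(g\cdot t_{(2)}),\qquad
   d(f\smile g)=df\smile g+(-1)^mf\smile dg. \]
\end{lema}

\begin{proof}
Both bracketings of $f\smile g\smile e$ take at $(h;\mathbf a,\mathbf b,\mathbf c)$ the value
\[ f(h_{(1)};\mathbf a_{(0)})\otimes_\D g(h_{(2)}\mathbf a_{(1)};\mathbf b_{(0)})
   \otimes_\D e(h_{(3)}\mathbf a_{(2)}\mathbf b_{(1)};\mathbf c). \]
The assertions on the unit and on $j$ follow from the counit axioms. The one on $\res$ holds because
the morphisms of $\C$ are coinvariant. The formula for the action expresses that the coproduct is
multiplicative.

Write \eqref{d} as $d=\sum_i(-1)^id^i$. The Leibniz rule is the signed sum of the identities
\begin{align*}
d^i(f\smile g)&=d^if\smile g &&(0\leq i\leq m),\\
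d^{m+1}f\smile g&=f\smile d^0g,\\
d^{m+i}(f\smile g)&=f\smile d^ig &&(1\leq i\leq n+1).
\end{align*}
For $i=0$, both sides of the first one take at $(h;u,\mathbf a,\mathbf b)$ the value
\[ u_{(0)}f(h_{(1)}u_{(1)};\mathbf a_{(0)})\otimes_\D g(h_{(2)}u_{(2)}\mathbf a_{(1)};\mathbf b). \]
For $i>0$ it holds because $\rho$ is multiplicative. Both sides of the second one take at
$(h;\mathbf a,u,\mathbf b)$ the value
\[ f(h_{(1)};\mathbf a_{(0)})\,u_{(0)}\otimes_\D g(h_{(2)}\mathbf a_{(1)}u_{(1)};\mathbf b). \]
The third one is immediate, as the faces involved only affect the string passed to $g$.
\end{proof}

\begin{teo}
There are natural, associative and unital pairings
\[ E_r^{p,q}(M)\otimes E_r^{p',q'}(N)\to E_r^{p+p',q+q'}(M\otimes_\D N), \]
for which $d_r$ satisfies the Leibniz rule, and each of which induces the next. On $E_2$ the pairing
is $(-1)^{qp'}$ times the cup product of $H^\bullet(H,-)$ combined with that of $H^\bullet(\C,-)$.
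On $E_\infty$ it is induced by the cup product of $H^\bullet(\D,-)$. In particular, $E(\D)$ is a
spectral sequence of algebras converging to the algebra $H^\bullet(\D,\D)$.
\end{teo}

\begin{proof}
For right $H$-modules $V$ and $W$, the standard cup product
$C^p(H,V)\otimes C^{p'}(H,W)\to C^{p+p'}(H,V\otimes W)$ is
\[ (F\cup F')(s^1,\dots,s^p,t^1,\dots,t^{p'})
   =F(s^1,\dots,s^p)\cdot\big(t^1_{(1)}\cdots t^{p'}_{(1)}\big)
   \otimes F'(t^1_{(2)},\dots,t^{p'}_{(2)}). \]
It is associative, unital and natural in $V$ and $W$, and it satisfies the Leibniz rule for
$\delta$. By Lemma \ref{cup}, the product $K(M)\otimes K(N)\to K(M\otimes_\D N)$ is an $H$-linear
chain map. Composing it with $(-1)^{qp'}\cup$ we obtain maps
\[ X^{p,q}(M)\otimes X^{p',q'}(N)\to X^{p+p',q+q'}(M\otimes_\D N). \]
They are associative and unital, satisfy the Leibniz rule for $\delta+(-1)^pd$, and respect the
filtration by columns. As for any pairing of filtered complexes, multiplying representatives gives
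pairings of the spectral sequences. These have the stated form on $E_2$ because $\res$ preserves
products, and on $E_\infty$ because $j$ does.
\end{proof}

By Proposition \ref{same}, this applies to the spectral sequences of \cite{HS} and \cite{S} under
their original hypotheses.

\section{Conjugacy classes and the case $H=kG$}

Suppose now that $H=kG$ for a group $G$. Then $\D=\bigoplus_{s\in G}\D^s$ is a graded category and
$\C=\D^1$. Let $M=\bigoplus_sM^s$ be a graded bimodule, which means that
$\D^uM^s\D^v\subset M^{usv}$. Examples are $\D$ itself and the smash product bimodules considered in
\cite[section 4]{HS}. The product $\widehat M=\prod_sM^s$ is again a $\D$-bimodule, and it equals
$M$ if $G$ is finite. We write $\Z(g)$ for the centralizer of $g\in G$.

\begin{teo}\label{classes}
The spectral sequence $E(\widehat M)$ is a product of spectral sequences ${}^cE$, indexed by the
conjugacy classes $c$ of $G$, such that
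\[ {}^cE_2^{p,q}\simeq H^p(\Z(g),H^q(\C,M^g))\qquad\text{for } g\in c. \]
If $c$ is finite, then ${}^cE$ is also a direct summand of $E(M)$. If $G$ is finite, then
$E(M)=\bigoplus_c{}^cE$.
\end{teo}

\begin{proof}
For $s\in G$, let $K_s$ consist of those $f\in K(\widehat M)$ such that
\[ f(t;a^1,\dots,a^n)\in M^{t^{-1}st\,u_1\cdots u_n}
   \qquad\text{for all } t\in G,\ a^i\in\D^{u_i}. \]
It is a subcomplex, since the first term of \eqref{d} is now $a^1f(tu_1;a^2,\dots)$, which has the
same degree as the others. For fixed $t,u_1,\dots,u_n$, the map $s\mapsto t^{-1}st\,u_1\cdots u_n$
is a bijection of $G$. Hence $K(\widehat M)=\prod_sK_s$. The quasi-isomorphism $\res$ is a product
of maps $K_s\to C^\bullet(\C,M^s)$, so each of these is a quasi-isomorphism.

We have $K_s\cdot t=K_{t^{-1}st}$, so $K_c=\prod_{s\in c}K_s$ is a complex of $G$-modules. Let
${}^cE$ be the spectral sequence of $C^\bullet(kG,K_c)$. Products of vector spaces are exact, whence
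$E(\widehat M)=\prod_c{}^cE$. The group $G$ permutes the factors of
$H^q(K_c)=\prod_{s\in c}H^q(\C,M^s)$ transitively, and the stabilizer of the index $g$ is $\Z(g)$.
Thus $v\mapsto(t\mapsto(v\cdot t)_g)$ is an isomorphism of $G$-modules
\[ H^q(K_c)\simeq\Hom_{k\Z(g)}(kG,H^q(\C,M^g)). \]
Shapiro's lemma \cite[6.3.2]{W} states that $H^p(G,\Hom_{kZ}(kG,V))\simeq H^p(Z,V)$ for a subgroup
$Z$ and a $Z$-module $V$. This gives the $E_2$ term.

If $c$ is finite, then $K_c\subset K(M)$, and the projection $K(\widehat M)\to K_c$ splits this
inclusion. The last assertion is clear.
\end{proof}

\begin{obs}
Suppose that all conjugacy classes are finite. If $H^\bullet(\C,-)$ and $H^\bullet(G,-)$ commute
with direct sums, then the canonical map $\bigoplus_c{}^cE\to E(M)$ is bijective on $E_2$, and hence
on all later pages. This is the direct sum form stated in \cite[cor.~4.5]{HS}.

Some such hypothesis is needed when $G$ is infinite. Take $G=\mathbb Z$, and let $\D$ have
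infinitely many objects, each with endomorphism algebra $kG$, and no other nonzero morphisms. For
$M=\D$ we get $E_2^{0,0}=\prod_xkG$. The image of $\bigoplus_c{}^cE_2^{0,0}$ contains only the
families supported in a common finite subset of $G$.
\end{obs}

\end{document}
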